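\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\tok}{\mathrm{tok}}
\newcommand{\bx}{\mathrm{box}}
\newcommand{\F}{\mathbb{F}}

\title{Non-adaptive set membership beyond majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s_N(m,n,t)$ be the number of bits needed to store a set of at most
$n$ elements from a universe of size $m$ so that every membership query
is answered by $t$ non-adaptive bit probes. For fixed $t\geq5$ the best
known schemes answer by majority and use
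$O(n(m/n)^{1/\floor{(t-1)/2}})$ bits (Garg and
Radhakrishnan~\cite{GR2017}; Baig, Kumar, Saw and
Tripathi~\cite{BKST2026a}). We obtain the following.

\emph{General upper bound:} We lower the exponent for every $t\geq4$.
For odd $t$, $s_N(m,n,t)=O(t^2n(m/n)^{2t/(t^2-1)})$. For even $t$,
$s_N(m,n,t)=O(t^2n(m/n)^{2/t}\lg^{1-2/t}\frac{2m}{n})$.

\emph{Four probes:} For all $n$ larger than a constant,
$s_N(m,n,4)=\Omega(\sqrt{mn})$. This determines $s_N(m,n,4)$ up to a
factor of $O(\sqrt{\lg(2m/n)})$. The previous upper bound, due to Alon
and Feige~\cite{AF2009}, was $O(m^{3/4}n^{1/4})$.

\emph{Sparse representations:} For every even $t$, the exponent $2/t$ is
optimal for small sets among schemes whose stored strings have
$m^{o(1)}$ ones.
\end{abstract}

\section{Introduction}

In the \emph{set membership problem}, a set $S\subseteq[m]$ with
$|S|\leq n$ is written into a binary memory, and a query ``Is $x$ in
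$S$?'' must be answered after reading only a few bits. Buhrman,
Miltersen, Radhakrishnan and Venkatesh~\cite{BMRV2002} began the
systematic study of how the size of the memory depends on the number of
bits read. We consider deterministic schemes in which the locations read
depend on $x$ alone.

\begin{definition}
A non-adaptive $(m,n,s,t)$-scheme specifies a string
$\phi(S)\in\{0,1\}^s$ for each $S\subseteq[m]$ with $|S|\leq n$. For
each $x\in[m]$ it specifies locations $i_1(x),\ldots,i_t(x)\in[s]$ and a
query function $f_x:\{0,1\}^t\to\{0,1\}$. The \emph{pattern read by $x$}
is $(\phi(S)[i_1(x)],\ldots,\phi(S)[i_t(x)])$, and $f_x$ must map it to
$1$ exactly when $x\in S$. The least $s$ for which such a scheme exists
is $s_N(m,n,t)$.
\end{definition}

Throughout, $1\leq n\leq m$ and $\lg$ is the logarithm to base $2$.

\subsection{General non-adaptive schemes}

\begin{theorem}[Result 1, upper bound]\label{thm:upper}
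Let $t\geq3$. With absolute implied constants,
\[
s_N(m,n,t)=
\begin{cases}
O\!\left(t^2\,n\left(\frac mn\right)^{\frac{2t}{t^2-1}}\right)
  & \text{if $t$ is odd,}\\[2mm]
O\!\left(t^2\,n\left(\frac mn\right)^{\frac2t}
  \left(\lg\frac{2m}{n}\right)^{1-\frac2t}\right)
  & \text{if $t$ is even.}
\end{cases}
\]
\end{theorem}

In both cases the exponent of $m/n$ is $t/\floor{t^2/2}$. For odd
$t\geq5$, Buhrman {\em et al.} obtained $O(m^{4/(t+1)}n)$, and Garg and
Radhakrishnan~\cite{GR2017} improved this to
$O(tn(m/n)^{2/(t-1)}\lg\frac{2m}{n})$. Baig {\em et
al.}~\cite{BKST2026a} recently removed the logarithm for fixed $t$. Their
exponent is $2/(t-1)$ for odd $t\geq5$ and $2/(t-2)$ for even $t\geq6$.
All these schemes answer by majority. For $t=4$, Alon and
Feige~\cite{AF2009} obtained the exponent $3/4$. The first few exponents
compare as follows.
\[
\begin{array}{l|cccccc}
t & 4&5&6&7&8&9\\ \hline
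\text{earlier} & 3/4&1/2&1/2&1/3&1/3&1/4\\
\text{Theorem~\ref{thm:upper}} & 1/2&5/12&1/3&7/24&1/4&9/40
\end{array}
\]

\emph{Technique.} As in the earlier works, the probes are given by a
random expander. A majority scheme reserves more than half of an
element's locations for that element, which requires expansion at least
$\floor{t/2}+1$. Our query function combines a threshold with a parity.
The threshold rejects all elements outside a small set $R\supseteq S$,
whose size is bounded using expansion, as in~\cite{BKST2026a}. Inside
$R$, each element controls a single location, its \emph{pivot}, and uses
it to set its parity. Solving equations in this triangular way is
familiar from hashing~\cite{MWHC1996}. The new difficulty is that no
element may probe more than $\floor{t/2}$ pivots of other elements, since
it could then fall below the threshold. For even $t$, any expansion above
$t/2$ is enough. For odd $t$ we show that expansion $t/2+1/(2t)$ is
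enough, provided that small sets expand a little more. The proof assigns
halves of locations to elements, and uses the exchange argument for
spanning trees of bounded degree due to Win~\cite{Win1989} and to
F\"urer and Raghavachari~\cite{FR1994}.

\subsection{Lower bounds}

\begin{theorem}[Result 2, four probes]\label{thm:four}
There is a constant $n_0$ such that $s_N(m,n,4)=\Omega(\sqrt{mn})$
whenever $n_0\leq n\leq m$.
\end{theorem}

A bound of this order was known for three probes~\cite{GR2017}. For three
probes and fixed $n\geq23$, it was recently raised to
$\Omega(m^{3/5})$~\cite{BKST2026b}. For four probes the known bounds were
$\Omega(m^{1/4}n^{3/4})$~\cite{BMRV2002} and, for $n\geq256$,
$\Omega(m^{\frac13(1-256/n)})$~\cite{GR2015}. Both of these hold for
adaptive schemes too.

\begin{theorem}[Result 3, sparse representations]\label{thm:sparse}
Fix $t$ and let $n\geq2^{t(t+2)}$. If every string $\phi(S)$ of a
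non-adaptive $(m,n,s,t)$-scheme has at most $\ell$ ones, then
$s=\Omega_t\big(m^{1/\ceil{t/2}}/(\ell+n)^2\big)$.
\end{theorem}

The majority schemes of~\cite{GR2017,BKST2026a} have $\ell=O(tn)$, and
ours have $\ell=O(t^2n\lg m)$. So for even $t$ and
$2^{t(t+2)}\leq n\leq m^{o(1)}$, no scheme of this kind beats the
exponent in Theorem~\ref{thm:upper}, whatever its probes and query
functions. We conjecture that the exponent $t/\floor{t^2/2}$ is optimal
among all schemes, for every $t$, as $n$ and $m/n$ grow. We prove this
for $t=4$. For $t\geq5$ we do not have a matching unrestricted lower
bound.

\emph{Technique.} For Theorem~\ref{thm:four} we call a p�attern rare if an
adversary can keep almost all of a random sample of elements from reading
it. If the space is too small, patterns can be shown to be rare in two
ways. One is the dimension argument of Radhakrishnan, Sen and
Venkatesh~\cite{RSV2002}, also used in~\cite{GR2017}. The other plants
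elements that read the same two bits but need the opposite answer.
Together they make every four-bit pattern rare, which is absurd. No
classification of the query functions is needed.
Theorem~\ref{thm:sparse} uses a simpler form of the planting argument.

\section{General non-adaptive upper bound}

This section proves Theorem~\ref{thm:upper}. Put $h=\ceil{t/2}$.

\begin{definition}
As in~\cite{GR2017}, an $(m,s,t)$-graph $G$ joins each element of $[m]$
to one location in each of $t$ disjoint arrays of $s$ bits. We write
$\Gamma(T)$ for the set of locations joined to elements of $T$. The query
scheme $\mathcal P_G$ reads the $t$ locations of the queried element. It
answers ``Yes'' iff the number of ones read is one of $h,h+2,h+4,\ldots$.
We call $\mathcal P_G$ \emph{satisfiable} for $S$ if some assignment to
the $ts$ locations makes it answer ``Yes'' on exactly the elements of
$S$.
\end{definition}

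\begin{definition}[Admissible graph]
The graph $G$ is $(\kappa,N)$-admissible if
\[
|\Gamma(T)|\geq t+(t-\kappa)(|T|-1)
\qquad\text{for all }T\subseteq[m]\text{ with }1\leq|T|\leq N.
\]
\end{definition}

\begin{definition}[Pivot system]
A pivot system for $R\subseteq[m]$ is an ordering $u_1,u_2,\ldots$ of $R$
together with \emph{pivots}
$p(u_i)\in\Gamma(u_i)\setminus\Gamma(\{u_1,\ldots,u_{i-1}\})$, such that
each element of $R$ probes at most $\floor{t/2}$ pivots of other
elements.
\end{definition}

The theorem rests on three lemmas.

\begin{lemma}\label{lm:exists}
Let $t\geq3$, $t/3\leq\kappa\leq t$ and $N\leq m$. There is a
$(\kappa,N)$-admissible $(m,s,t)$-graph with
$s=\ceil{2^{12}N(2m/N)^{1/\kappa}}$.
\end{lemma}

\begin{lemma}\label{lm:pivots}
Let $G$ be $(\kappa,N)$-admissible, where $\kappa<t/2$ if $t$ is even and
$\kappa=\frac t2-\frac1{2t}$ if $t\geq3$ is odd. Then every set of at
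most $N$ elements has a pivot system.
\end{lemma}

\begin{lemma}\label{lm:satisfiable}
Let $G$ be as in Lemma~\ref{lm:pivots}, with $\kappa>0$ and
$N\geq tn/(h-\kappa)$. Then $\mathcal P_G$ is satisfiable for every set
of size at most $n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For odd $t$, take $\kappa=(t^2-1)/(2t)$ and $N=2tn$. For even $t$, take
$\eta=1/(2\lg\frac{2m}n)$, $\kappa=t/2-\eta$ and $N=\ceil{tn/\eta}$. In
both cases $\kappa\geq t/3$ and $N\geq tn/(h-\kappa)$. If $N>m$, the
characteristic vector meets the claimed bound. Otherwise the lemmas give
a scheme with $O(tN(m/N)^{1/\kappa})$ bits, which settles the odd case.
In the even case, $1/\kappa\leq2/t+\eta$ and $(m/N)^\eta\leq\sqrt2$, so
the space is $O(tN^{1-2/t}m^{2/t})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:satisfiable}]
Start with $R=S$. While some element outside $R$ has at least $h$
locations in $\Gamma(R)$, add it to $R$. Each addition enlarges
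$\Gamma(R)$ by at most $t-h$. If $R$ reached size $N$, we would have
\[
|\Gamma(R)|\leq tn+(t-h)N\leq(t-\kappa)N,
\]
contrary to admissibility. So the process stops with $|R|<N$, and $R$ has
a pivot system.

Write $0$ outside $\Gamma(R)$, and write $1$ in every location of
$\Gamma(R)$ that is not a pivot. For $i=1,2,\ldots$, set the bit at
$p(u_i)$ so that the number of ones read by $u_i$ has the parity of $h$
iff $u_i\in S$. This is possible because $u_i$ probes no later pivot.

An element outside $R$ reads fewer than $h$ ones, and an element of
$R\setminus S$ has the wrong parity, so both are rejected. An element of
$S$ probes at least $t-1-\floor{t/2}=h-1$ locations that are not pivots.
It therefore reads at least $h-1$ ones, and by parity at least $h$. So it
is accepted.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:exists}]
Give each of $2m$ elements an independent uniform location in each array.
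Call a set $T$ of size $r$, with $2\leq r\leq N$, \emph{bad} if
$tr-|\Gamma(T)|>\kappa(r-1)$. Reveal the $tr$ probes of $T$ one at a
time. Each repeats an earlier location with probability at most $r/s$, so
$T$ is bad with probability at most $2^{tr}(r/s)^{\kappa(r-1)}$. Since
$\kappa\geq t/3\geq1$,
\[
\frac{2m}{r}\left(\frac rs\right)^\kappa\leq
\frac{2m}{N}\left(\frac Ns\right)^\kappa\leq2^{-4t}.
\]
The expected number of bad sets is thus at most
\[
\sum_{r=2}^N\frac{2em}{r}\,2^t
\left[\frac{2em}{r}\,2^t\left(\frac rs\right)^\kappa\right]^{r-1}
\leq em2^t\sum_{r\geq2}(e2^{-3t})^{r-1}<m.
\]
Fix an outcome with fewer than $m$ bad sets, delete one element from
each, and keep $m$ of the remaining elements.
\end{proof}

It remains to prove Lemma~\ref{lm:pivots}. Fix $R$ with $|R|\leq N$. A
location is \emph{private to $u$ in $T$} if $u$ is the only element of
$T$ that probes it. We find pivots by \emph{peeling}: we repeatedly
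remove an element that has a private location in the remaining set, and
make that location its pivot. The reverse of the order of removal is then
an ordering of the required kind. The work lies in limiting the number of
pivots that each element probes.

\subsection{Pivots when $t$ is even}

\begin{proof}[Proof of Lemma~\ref{lm:pivots} for even $t$]
Every non-empty $T\subseteq R$ has $|\Gamma(T)|>t|T|/2$. By Hall's
theorem there are disjoint sets $A_u\subseteq\Gamma(u)$ of size $t/2$,
for $u\in R$.

We claim that every non-empty $T\subseteq R$ contains an element $u$ with
a private location in $A_u$. Otherwise the $t|T|/2$ locations of
$\bigcup_{u\in T}A_u$ are covered by the sets $\Gamma(u)\setminus A_u$,
$u\in T$. These sets have total size $t|T|/2$, so they contain nothing
else. Then $|\Gamma(T)|=t|T|/2$, a contradiction.

So we can peel $R$ with $p(u)\in A_u$. The other pivots probed by $u$ lie
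in $\Gamma(u)\setminus A_u$, which has size $t/2$.
\end{proof}

\subsection{Pivots when $t$ is odd}

Let $t=2k+1$. By admissibility, every non-empty $T\subseteq R$ satisfies
\begin{equation}\label{eq:expansion}
2|\Gamma(T)|-t|T|\geq t
\qquad\text{and}\qquad
2|\Gamma(T)|-t|T|>|T|/t.
\end{equation}

\begin{definition}[Distribution, surplus, stuck set]
Place two tokens on each location of $\Gamma(R)$. A \emph{distribution}
gives every token to an element of $R$ that probes its location, so that
each element receives at least $t$ tokens. If $u$ holds $t+j(u)$ tokens,
then $j(u)$ is its \emph{surplus}. A location is \emph{whole} for $u$ if
$u$ holds both its tokens, and \emph{shared} if it has two different
holders. A non-empty set $T\subseteq R$ is \emph{stuck} if none of its
elements has a whole location that is private in $T$.
\end{definition}

Distributions exist by~\eqref{eq:expansion} and Hall's theorem. Let
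$\deg_T(v)$ be the number of elements of $T$ that probe $v$, and let
$\tok_T(v)$ be the number of tokens of $v$ held in $T$. Then
\[
\sum_{v\in\Gamma(T)}(\tok_T(v)-\deg_T(v))=\sum_{u\in T}j(u)\geq0.
\]
A term on the left is positive only if $v$ is whole and private for an
element of $T$. Hence
\begin{equation}\label{eq:stuck}
T\text{ stuck}\quad\Longrightarrow\quad
j(u)=0\text{ for all }u\in T,\ \text{ and }\
\tok_T(v)=\deg_T(v)\text{ for all }v.
\end{equation}
It is also immediate that a union of stuck sets is stuck.

\begin{definition}[Plan]
A \emph{plan} consists of a distribution, a set $D\subseteq R$, and, for
some of the shared locations, a choice of one of the two holders. Such a
location is \emph{open} to the chosen holder and \emph{ceded} by the
other. A whole location is always open to its holder. We require the
following.
\begin{enumerate}
\item[(P1)] Every element holds tokens on at least $k+1$ locations that
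it has not ceded.
\item[(P2)] Every non-empty $T\subseteq R\setminus D$ contains an element
$u$ with a location that is open to $u$ and private to $u$ in $T$.
\end{enumerate}
\end{definition}

Let $b(u)$ be the number of shared locations on which $u$ holds a token.
Then $u$ holds tokens on $(t+j(u)+b(u))/2$ locations. So (P1) says that
$u$ cedes at most $q(u)$ locations, where the \emph{quota} $q(u)$ is the
non-negative integer given by
\begin{equation}\label{eq:quota}
b(u)=2q(u)+1-j(u).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lm:pivots} for odd $t$]
By (P1), each element probes at most $k$ locations that are open to other
elements. So a plan with $D=\emptyset$ yields a pivot system by peeling.
Plans exist, since we may take $D=R$ and cede nothing. Let $D$ be as
small as possible, and suppose for a contradiction that it contains an
element $u_0$. In every plan with this $D$ we have $j(u_0)=0$. Otherwise
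$u_0$ lies in no stuck set and can be dropped from $D$.

Draw an arc from $u$ to $u'$ if $u'$ holds a token on a location probed
by $u$. Let $J_i$ be the total surplus of the elements within directed
distance $i$ of $u_0$. Among the plans with set $D$, choose one for which
$(J_0,J_1,\ldots,J_{|R|})$ is lexicographically largest.

\medskip\noindent\textbf{Step 1: Reduction to a problem on graphs.}
Let $K$ be the union of all stuck sets. By~\eqref{eq:stuck}, a location
in $\Gamma(K)$ is either probed once from $K$ and has one token there, or
is probed twice from $K$ and has both tokens there. Redistribute the
tokens of each location of the second kind, one to each of its two
elements in $K$. Now each $u\in K$ holds exactly one token on each of its
$t$ locations, so $q(u)=k$.

No surplus has changed and no arc has been lost, so no $J_i$ has
decreased. Every stuck set $T$ of the new distribution still lies in $K$,
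because $T\cup K$ was stuck in the old one. From now on we use the new
distribution.

Let $H$ be the multigraph on $R$ whose edges are the shared locations,
each joining its two holders. Call the elements of $K\setminus D$
\emph{inner} and the other elements of $R$ \emph{outer}. A \emph{feasible
forest} gives each inner element a parent edge in $H$, so that following
parents always leads to an outer element, and every $u$ has at most
$q(u)$ children.

Every feasible forest gives a plan with set $D$, in which each parent
edge is open to its child and no other shared location is open. Indeed,
(P1) holds by the quotas, and (P2) is clear for sets that are not stuck.
A stuck set $T\subseteq R\setminus D$ consists of inner elements, and one
of them has its parent outside $T$. By~\eqref{eq:stuck}, its parent edge
is private in $T$.

A feasible forest exists. Peel $K\setminus D$ using (P2) for the old
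plan, and take each element's pivot as its parent edge. The parent is
either outer or peeled earlier, so there is no cycle. An element of $K$
has at most $k$ children, since it probed at most $k$ locations open to
others. An element outside $K$ has the same tokens as before, and it had
already ceded the edges to its children.

Thus $(J_0,J_1,\ldots)$ is still lexicographically largest among plans
with set $D$. Let $Q$ be the set of elements reachable from $u_0$ along
arcs, and let $J$ be their total surplus. All tokens on $\Gamma(Q)$ are
held in $Q$. So $Q$ is a union of components of $H$, and
by~\eqref{eq:expansion},
\begin{equation}\label{eq:surplus}
J=2|\Gamma(Q)|-t|Q|>|Q|/t.
\end{equation}

\medskip\noindent\textbf{Step 2: Elements with surplus use their full quota.}
Call $u$ \emph{saturated} in a feasible forest if it has exactly $q(u)$
children. We claim that \emph{every $r\in Q$ with $j(r)>0$ is saturated
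in every feasible forest, and satisfies $q(r)\geq j(r)$}.

Fix a feasible forest and its plan. The element $r$ is outer and differs
from $u_0$. Let $u$ precede $r$ on a shortest directed path from $u_0$.
Let $v$ be a location probed by $u$ on which $r$ holds a token. Move this
token from $r$ to $u$. Only arcs into $r$ can disappear, so elements that
were nearer to $u_0$ than $r$ do not get farther away. Hence
$(J_0,J_1,\ldots)$ increases lexicographically, and the resulting
distribution cannot belong to a plan with set $D$.

If $v$ was whole for $r$, we could leave it open to $r$, and (P1) and
(P2) would still hold. So $v$ was shared. It was not open to $r$, because
$r$ is outer. After the move, every open location can therefore stay open
to the same element, and (P2) still holds. So (P1) must fail, and it can
fail only at $r$. This means that $r$ was saturated and had not ceded
$v$. In particular $b(r)\geq q(r)+1$, and~\eqref{eq:quota} gives
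$q(r)\geq j(r)$.

\medskip\noindent\textbf{Step 3: A separating set of saturated elements.}
This step is the exchange argument of~\cite{Win1989,FR1994}. Add to
$H[Q]$ a root $\rho$, joined to every outer element of $Q$. Feasible
forests on $Q$ correspond to spanning trees that contain all the root
edges and give each $u\in Q$ degree at most $q(u)+1$. Call these trees
feasible, and fix one, $F$.

Call a set $X\subseteq Q$ of elements saturated in $F$ \emph{good} if it
has the following property. For every component $C$ of $F-X$ and every
element $y\in C$, some feasible tree in which $y$ is unsaturated differs
from $F$ only in edges with both ends in $C$. Note that such a change
replaces $F[C]$ by another spanning tree of $C$. The set of all saturated
elements of $Q$ is good. Let $X$ be a minimal good set. By Step~2, it
contains every element of $Q$ with positive surplus.

We claim that \emph{no edge of $H$ joins two different components of
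$F-X$}. Suppose that $yy'$ is such an edge. Make the changes in the
components of $y$ and of $y'$ simultaneously. This gives a feasible tree
$F'$ in which both are unsaturated. Let $X_0\neq\emptyset$ be the set of
elements of $X$ on the path from $y$ to $y'$ in $F'$. This path and the
two changed components all lie within one component of
$F-(X\setminus X_0)$.

Each $x\in X_0$ has two edges on the path, and at most one of them is a
root edge. Delete one that is not, and insert $yy'$. The result is a
feasible tree in which $x$ is unsaturated. Hence $X\setminus X_0$ is
good, contrary to minimality.

\medskip\noindent\textbf{Step 4: Counting.}
Let $\nu$ be the number of components of $F-X$ that do not contain
$\rho$, and let $e_X$ be the number of edges of $F$ inside $X$. Each of
these components $C$ consists of inner elements. So exactly
$2|\Gamma(C)|-t|C|$ edges of $H$ leave it, which is at least $t$
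by~\eqref{eq:expansion}. By Step~3 they all end in $X$. Therefore
\[
\sum_{x\in X}b(x)\geq t\nu+2e_X.
\]
The children of the elements of $X$ are the top elements of these $\nu$
components, together with $e_X$ elements of $X$. So
$\sum_{x\in X}q(x)=\nu+e_X$. By~\eqref{eq:quota},
\[
\sum_{x\in X}b(x)=2\nu+2e_X+|X|-J.
\]
It follows that $|X|\geq(t-2)\nu+J$.

By Step~2, the elements of $Q$ with positive surplus have at least $J$
children in total. These elements are outer and lie in $X$. So the
subtrees below their children are disjoint, and $X$ separates them from
each other and from $\rho$. Each subtree has a leaf. This leaf has quota
$k\geq1$, so it is not in $X$. Hence $\nu\geq J$, and
\[
|Q|\geq|X|+\nu\geq(t-1)\nu+J\geq tJ.
\]
This contradicts~\eqref{eq:surplus}.
\end{proof}

\section{Four non-adaptive probes lower bound}

This section proves Theorem~\ref{thm:four}. Suppose that it fails. Then
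there is a sequence of four-probe schemes with $n\to\infty$ and
$mn/s^2\to\infty$. All asymptotic notation below refers to this sequence.
Counting the stored sets gives $s\geq n$, so also $m/s\to\infty$.

Keep only the elements that use the most popular query function. They
form at least a $2^{-16}$ fraction of the universe, and we let $m$ denote
their number. Give each of the four probes its own copy of the memory.
Then replace heavily probed locations by several copies, so that none is
probed by more than $\ceil{m/s}$ elements. This at most doubles each
array. After doubling $s$ and passing to a subsequence, we may assume
that there are four arrays of $s$ bits, that the query function is a
fixed $f$, and that each location is probed by at most $\Delta=4m/s$
elements.

Set
\[
w=\frac{n}{\min\{n,\,mn/s^2\}^{1/3}},\qquad p=\frac wm,\qquad
C=\Delta^2p.
\]
Then
\begin{equation}\label{eq:parameters}
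w\to\infty,\qquad w=o(n),\qquad n=o(Cw),\qquad \Delta p=o(1),\qquad
ps^2=16w^2/C.
\end{equation}
Give each element $x$ an independent uniform label
$\lambda(x)\in\{0,1\}$. For $|Z|\leq n$, put
$\sigma_Z=\phi(\{x\in Z:\lambda(x)=1\})$. In $\sigma_Z$, each $x\in Z$
reads a pattern on which $f$ equals $\lambda(x)$.

We use spread random sets, in the sense of~\cite{FKNP2021}.

\begin{definition}[Spread set, rare pattern]
A random set $T\subseteq[m]$, independent of the labels, is \emph{spread}
if for some constant $K\geq1$ we have
$\Pr[T'\subseteq T]\leq(Kp)^{|T'|}$ for all $T'\subseteq[m]$.

A pattern $\pi\in\{0,1\}^4$ is \emph{rare} if the following holds for
every spread $T$ and every constant $0<\epsilon<1$, far enough along the
sequence. With probability at least $1-\epsilon$, there is a set
$Z\supseteq T$ of size $O(w)$ such that, for every $Z'\supseteq Z$ with
$|Z'|\leq n$, at most $\epsilon w$ elements of $T$ read $\pi$ in
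$\sigma_{Z'}$. The implied constant may depend on $T$ and $\epsilon$.
\end{definition}

A spread set has expected size at most $Kw$. We need three lemmas.

\begin{lemma}\label{lm:degree}
Let $g$ be a polynomial of degree at most two, over some field, that
vanishes on $f^{-1}(0)$. Then every $\pi$ with $g(\pi)\neq0$ is rare.
\end{lemma}

\begin{lemma}\label{lm:density}
Let $\pi$ be a pattern and $I$ a pair of coordinates. Suppose that every
$\pi'$ with $\pi'_I=\pi_I$ and $f(\pi')\neq f(\pi)$ is rare. Then $\pi$
is rare.
\end{lemma}

\begin{lemma}\label{lm:cube}
Let $A,B\subseteq\{0,1\}^4$ be disjoint and non-empty, with the same
projection on every pair of coordinates. Then some polynomial of degree
at most two over $\F_2$ or $\F_3$ vanishes on $\{0,1\}^4\setminus B$ but
not on all of $B$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
First, not every pattern is rare. Let $T$ contain each element
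independently with probability $p$. It is spread, and $|T|\geq w/2$ with
probability $1-o(1)$. If all sixteen patterns were rare, we could take
$\epsilon=1/100$ and let $Z'$ be the union of the sixteen sets $Z$. Then
$|Z'|=O(w)\leq n$, and counting the patterns read in $\sigma_{Z'}$ would
give $|T|\leq0.16w$, with probability at least $0.84$.

Let $A\subseteq f^{-1}(0)$ and $B\subseteq f^{-1}(1)$ consist of the
patterns that are not rare. By Lemma~\ref{lm:density} they have the same
projection on every pair of coordinates. In particular, both are
non-empty. Lemmas~\ref{lm:cube} and~\ref{lm:degree} now show that some
pattern in $B$ is rare, a contradiction.
\end{proof}

\subsection{Degree argument}

\begin{proof}[Proof of Lemma~\ref{lm:degree}]
Fix $T$ and $\epsilon$, and put $r=\ceil{\epsilon w}$. Let $\mathcal F$
be the family of $r$-sets $X$ for which there is a set $S_X$ of size at
most $n$ such that every element of $X$ reads $\pi$ in $\phi(S_X)$. Let
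$P_X$ be the product, over $x\in X$, of $g$ applied to the four memory
bits of $x$. This is a polynomial of degree at most $2r$ in $4s$ Boolean
variables. So the matrix $(P_X(\phi(S_Y)))_{X,Y\in\mathcal F}$ has rank
at most $\sum_{i\leq2r}\binom{4s}{i}\leq(2es/r)^{2r}$.

The diagonal entries of this matrix are non-zero. The entry $(X,Y)$
vanishes unless $X\subseteq S_Y$, so each column has at most $\binom nr$
non-zero entries. Repeatedly choose a remaining index $Y$ and discard all
indices $X$ with a non-zero entry in column $Y$. This selects a
non-singular triangular submatrix of order at least
$|\mathcal F|/\binom nr$. Hence
$|\mathcal F|\leq(2es/r)^{2r}(en/r)^r$.

By~\eqref{eq:parameters}, the probability that $T$ contains a member of
$\mathcal F$ is at most
\[
\left(\frac{4e^3Kps^2n}{r^3}\right)^r
=\left(O\!\left(\frac{n}{Cw}\right)\right)^r=o(1).
\]
We may therefore take $Z=T$. By Markov's inequality, it has size at most
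$2Kw/\epsilon$ with probability at least $1-\epsilon/2$.
\end{proof}

\subsection{Density argument}

\begin{proof}[Proof of Lemma~\ref{lm:density}]
Assume that $I=\{1,2\}$. Fix $T$, its constant $K$, and $\epsilon$, and
put $r=\ceil{\epsilon w/4}$. With probability at least $1-\epsilon/4$ we
have $|T|\leq4Kw/\epsilon$. For $X\subseteq[m]$, define
\[
\bx(X)=\{y\in[m]: i_1(y)\in i_1(X)\text{ and }i_2(y)\in i_2(X)\}.
\]
If all elements of $X$ read $\pi$, then all elements of $\bx(X)$ read
patterns that agree with $\pi$ on $I$. We will construct a bounded number
of spread sets that contain many elements of these boxes. The constants
$\beta$, $L$ and $M$ below are chosen in that order.

\medskip\noindent\textbf{Boxes are large.}
An $r$-set $X$ is specified by the sets $i_1(X)$ and $i_2(X)$, followed
by a choice of $r$ elements from their box. So at most
$(es/r)^{2r}(e\beta Cw/r)^r$ such sets have $|\bx(X)|\leq\beta Cw$. The
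probability that $T$ contains one of them is at most
$(16e^3K\beta w^3/r^3)^r$. This is $o(1)$ for a small enough constant
$\beta>0$.

\medskip\noindent\textbf{Sampling from the boxes.}
Let $\mu(y)$ be the number of elements, including $y$, that have the same
first two locations as $y$. A \emph{link} for $y\in[m]$ is a triple
$(y,x,x')$ with \emph{parents} $x,x'\in T$ such that $i_1(x)=i_1(y)$ and
$i_2(x')=i_2(y)$. Keep each link independently, with probability $L/C$ if
$x\neq x'$ and with probability $\min\{1,L/\mu(y)\}$ if $x=x'$.

Call an $r$-set $X\subseteq T$ \emph{regular} if its first locations are
distinct, its second locations are distinct, and either $\mu\geq L$ on
all of $X$ or $\mu<L$ on all of $X$. For regular $X$, each $y\in\bx(X)$
has exactly one link with parents in $X$. Condition on a set $T$ that has
size at most $4Kw/\epsilon$ and contains no $r$-set with a box of size at
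most $\beta Cw$. If $\mu\geq L$ on $X$, the expected number of kept links
with parents in $X$ is at least $Lr$. If $\mu<L$ on $X$, it is at least
$(\beta Cw-Lr)L/C\geq\beta Lw/2$, since $C\to\infty$.

Count the $y\in\bx(X)$ for which this link is kept and
$\lambda(y)\neq f(\pi)$. The count is a sum of independent indicators. We
choose $L$ so that its mean is at least $32Kw/\epsilon$. By the Chernoff
bound, it is less than $w$ with probability at most $e^{-4Kw/\epsilon}$.
There are at most $2^{4Kw/\epsilon}$ choices for $X$. So, with
conditional probability $1-o(1)$,
\begin{equation}\label{eq:many}
\parbox{0.8\textwidth}{for every regular $X$, at least $w$ elements $y$
with $\lambda(y)\neq f(\pi)$ have a kept link with parents in $X$.}
\end{equation}

\medskip\noindent\textbf{Splitting the sample into spread sets.}
We now drop the conditioning. For a fixed $y$, the expected number of
kept links is at most
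\begin{equation}\label{eq:links}
\Delta^2(Kp)^2\frac LC+\mu(y)\,Kp\,\frac{L}{\mu(y)}\leq2K^2Lp.
\end{equation}
Call $x\in T$ \emph{exceptional} if it shares its first or second
location with another element of $T$, or if it is a parent of more than
$M$ kept links. The expected number of exceptional elements is at most
\[
2m\Delta(Kp)^2+4K^2Lw/M=o(w)+4K^2Lw/M.
\]
Choose the integer $M$ so that, with probability at least $1-\epsilon/4$,
there are at most $\epsilon w/4$ of them.

Let $Y$ be the set of elements that have a kept link with no exceptional
parent. This link is unique, and it shares a parent with fewer than $2M$
other such links. Greedy colouring splits $Y$ into $Y_1,\ldots,Y_{2M}$ so
that the links within each class have disjoint sets of parents. None of
this depends on the labels.

Each $Y_a$ is spread. Indeed, if $Y'\subseteq Y_a$, then the elements of
$Y'$ have kept links with pairwise disjoint sets of parents. Sum over all
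such choices of parents, and use the spread of $T$ and the calculation
in~\eqref{eq:links}. This gives
$\Pr[Y'\subseteq Y_a]\leq(2K^2Lp)^{|Y'|}$.

\medskip\noindent\textbf{Conclusion.}
There are at most three patterns $\pi'$ with $\pi'_I=\pi_I$ and
$f(\pi')\neq f(\pi)$. Apply the rarity of each to each $Y_a$, with
parameter $\epsilon/(24M)$. Let $Z$ be the union of $T$, $Y$ and the at
most $6M$ sets obtained. All the events above hold together with
probability at least $1-3\epsilon/4-o(1)$. In that case $|Z|=O(w)$, since
$|Y|\leq M|T|$.

Let $Z'\supseteq Z$ with $|Z'|\leq n$. At most $\epsilon w/4<w$ elements
of $Y$ read one of the patterns $\pi'$ in $\sigma_{Z'}$. Suppose that
more than $\epsilon w$ elements of $T$ read $\pi$. At least
$3\epsilon w/4$ of them are not exceptional, and these include a regular
set $X$. The $w$ elements given by~\eqref{eq:many} lie in $Y\cap\bx(X)$
and have label different from $f(\pi)$. So each of them reads one of the
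patterns $\pi'$, a contradiction.
\end{proof}

\subsection{Patterns of length four}

\begin{proof}[Proof of Lemma~\ref{lm:cube}]
It suffices to find an affine dependence on $B$, that is, coefficients
$(c_x)_{x\in B}$, not all zero, with $\sum c_x=0$ and $\sum c_xx=0$.
Given one, put $g(x)=(-1)^{|x|}c_x$ on $B$ and $g=0$ elsewhere. In the
multilinear polynomial for $g$, the monomial of degree four has
coefficient $\sum c_x=0$. The cubic monomial that omits the $i$-th
variable has coefficient $-\sum_{x:x_i=0}c_x=0$. So $g$ has degree at
most two.

Let $B_{i,b}=\{x\in B:x_i=b\}$, and define $A_{i,b}$ in the same way.
These two sets have the same projection on every single coordinate. If
$B_{i,b}$ were a non-empty subcube, it would contain the non-empty set
$A_{i,b}$, which is impossible. So $B_{i,b}$ is never a single point, nor
a pair of points at distance one. In particular, $|B|\geq4$.

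\begin{description}
\item[Case: $|B|=4$.] Every coordinate equals $1$ on an even number of
points of $B$. So $c\equiv1$ is a dependence over $\F_2$.

\item[Case: $|B|\geq6$, or $|B|=5$ with a constant coordinate.] A
dependence over $\F_2$ exists by counting dimensions.

\item[Case: $|B|=5$ with no constant coordinate.] Each coordinate splits
$B$ into a pair and a triple. The four pairs are the edges of a
multigraph on $B$. A non-zero vector $c$ is a dependence iff it sums to
zero on $B$ and on each edge.

If the multigraph is disconnected, some non-empty union of components has
even size, and its indicator is a dependence over $\F_2$. Otherwise it is
a tree. If it is a star, put $1$ at the centre and $-1$ at the four
leaves, which is a dependence over $\F_3$. Each of the other two trees on
five vertices has a leaf adjacent to a vertex of degree two. These two
points form a set $B_{i,b}$ and differ in exactly one coordinate, which
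we have excluded.\qedhere
\end{description}
\end{proof}

\section{Lower bound for sparse representations}

This section proves Theorem~\ref{thm:sparse}. We use the skew form of
Bollob\'as's theorem, due to Frankl~\cite{Frankl1982}. It states that if
sets $A_1,\ldots,A_r$ of size at most $a$ and $B_1,\ldots,B_r$ of size at
most $b$ satisfy $A_i\cap B_i=\emptyset$ for all $i$, and
$A_j\cap B_i\neq\emptyset$ for all $i<j$, then $r\leq\binom{a+b}{a}$.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $h=\ceil{t/2}$ and $W=t\ell+n$. Let $U$ be a set of at least
$m/2^{2^t}$ elements with a common query function. Give each probe its
own copy of the memory, so that a stored string has at most $t\ell$ ones.
Write $\Gamma(x)$ for the set of $t$ locations probed by $x$. Distinct
elements of $U$ have distinct sets $\Gamma(x)$.

For an $h$-set $I\subseteq[t]$, an \emph{$I$-twin} of $x$ is another
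element of $U$ whose probes indexed by $I$ coincide with those of $x$.
Repeatedly delete from $U$ an element $x$ for which there are an $h$-set
$I$ and a set $O$ of at most $W$ locations, disjoint from $\Gamma(x)$,
such that every remaining $I$-twin of $x$ probes $O$. By Frankl's
theorem, at most $\binom{t+W}{t}$ elements are deleted for each choice of
$I$ and of the $h$ locations indexed by it. So if $U$ becomes empty, then
\[
m\leq2^{2^t}\,2^ts^h\binom{t+W}{t}.
\]
Since $t/h\leq2$, the theorem follows in this case.

Suppose that $U$ remains non-empty. Take any $x\in U$ and any $I$. Then
$x$ has an $I$-twin that avoids any given $t\ell$ locations outside
$\Gamma(x)$ and differs from any given $n$ elements of $U$. For the
second requirement, add to $O$ a location outside $\Gamma(x)$ from each
given element other than $x$.

We can therefore build a tree of distinct elements of $U$, of depth
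$h+1$, in which each internal node has an $I$-twin as a child for every
$I$. It has at most $2^{t(t+2)}\leq n$ nodes. Store the set $S$ of nodes
at even depth.

If an internal node reads fewer than $h$ zeros, choose $I$ containing
their positions. The corresponding child reads the same bits on $I$ but
gets the opposite answer, so it reads strictly more zeros. Hence some
node of depth at most $h$ reads at least $h$ zeros, and so does one of
its children. One of these two nodes, say $x$, belongs to $S$.

The element $x$ reads at most $t-h\leq h$ ones. Choose $I$ containing
their positions. There is an $I$-twin $y\notin S$ of $x$ that avoids all
locations outside $\Gamma(x)$ that hold a one. Then $y$ reads the same
pattern as $x$ and is wrongly accepted, a contradiction.
\end{proof}

\end{document}
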